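\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\mathcal D}
\newcommand{\ran}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\lm}{\lambda}
\renewcommand{\rho}{\varrho}
\newcommand{\gsr}{\stackrel{gsr}{\rightarrow}}
\newcommand{\s}{\stackrel{s}{\rightarrow}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Spectral convergence via a change of norm]{Spectral convergence of
sequences of linear operators via a change of norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{47A10, 47A55, 47A58, 47B07}
\keywords{spectral exactness, generalized resolvent convergence, discrete
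compactness, collective compactness}

\begin{abstract}
We give a short proof of B\"ogli's theorem that generalized strong resolvent
convergence preserves eigenvalues, algebraic multiplicities and algebraic
eigenspaces if the resolvents are compact and discretely compact. We write down
a Banach space which contains all operator domains and on which the resolvents
converge in operator norm. This takes one elementary inequality; the rest is the
Neumann series and one contour integral.
\end{abstract}

\maketitle

\section{Introduction}

When the eigenvalues of a linear operator $T$ are computed from approximations
$T_n$, two things can go wrong. An eigenvalue of $T$ may be missed, and
eigenvalues of the $T_n$ may accumulate at a point outside the spectrum of $T$.
An approximation with neither defect is called \emph{spectrally exact}. If the
resolvents are compact and converge in norm, spectral exactness is an easy
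textbook fact (see \cite[Section~IV.3]{kato}). For the Galerkin method or for
domain truncation, however, often only strong convergence is at hand.

B\"ogli \cite[Theorem~2.6]{boegli} proved that generalized strong resolvent
(gsr) convergence is enough if the resolvents are compact and form a discretely
compact sequence (Theorem~\ref{thm.main} below). The operators may be unbounded
and non-selfadjoint, and they may act in different Banach spaces.

The aim of this paper is to show that her theorem \emph{is} the textbook fact,
applied in a different space. Let $K_n$ and $K$ be the resolvents at one point.
We choose a suitable null sequence $(\delta_n)_{n\in\N}$ and let $X$ consist of
those vectors on which the strong convergence takes place at this rate,
\[
 \|x\|_X:=\|x\|+\sup_{n\in\N}\frac{\|(K_n-K)x\|}{\delta_n}<\infty .
\]
Then $X$ contains all operator domains, hence all algebraic eigenspaces, and
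$K_n\to K$ in the operator norm of $X$ (Proposition~\ref{prop.norm}). The second
main result of \cite{boegli}, on norm resolvent convergence in Hilbert spaces,
follows in a few more lines (Theorem~\ref{thm.hilbert}).

The proof in \cite{boegli} goes through the region of boundedness, a local
spectral exactness theorem, strong convergence of spectral projections and an
induction along Jordan chains. As noted there, one can instead verify the
assumptions of Stummel's theory \cite{stummel1,stummel2}. The shortest earlier
route that we know is to apply the theory of collectively compact operators of
Anselone and Palmer \cite{ap1,ap2} to $K_n$ (see also
\cite{anselone,osborn,chatelin}). That theory replaces the Neumann series by a
perturbation lemma for operators that are not close in norm. It then carries
strong convergence and collective compactness through the contour integral, and
uses one for the lower and the other for the upper bound on the multiplicity.
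The variants in \cite{bouldin,all} start from norm estimates for products such
as $(K_n-K)K_n$, and they too develop the perturbation theory anew for a weaker
kind of convergence. In our proof these steps are not needed. Discrete
compactness serves only to choose the numbers $\delta_n$, and both bounds on the
multiplicity come from two projections being at distance less than $1$.

Several ingredients have precedents. That $K_n-K$ tends to zero uniformly on the
union of the images of the unit ball is the starting point of Anselone's theory
\cite{anselone}, and also of our argument. DePree and Klein \cite{depree}
factorized collectively compact sets through a single compact operator in order
to simplify proofs. Closest in spirit is the work of P\"otzsche \cite{poetzsche},
who showed that Nystr\"om discretizations of integral operators converge in norm
on H\"older spaces, so that classical perturbation theory can take the place of
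collective compactness. Spaces defined by a rate of approximation, and the
geometric mean of two estimates, are standard in interpolation theory (see
\cite{bergh}). Our contribution is that such a space exists for \emph{every}
strongly convergent, collectively compact sequence; we have not found this in
the literature. For a recent streamlined treatment of generalized resolvent
convergence in the selfadjoint case we refer to Teschl et al.\ \cite{teschl}.

Section~\ref{sec.conv} contains the results and their proofs. In
Section~\ref{sec.example} we compute $X$ in an example where norm convergence
fails in the original space.

Our notation follows \cite{boegli}. All spaces are complex. We write $L(D,E)$
and $L(E)$ for the bounded operators, $C(E)$ for the closed operators in $E$,
and $\dom(T)$, $\ran(T)$, $\sigma(T)$, $\rho(T)$ for the domain, range, spectrum
and resolvent set of $T$. The symbol $\s$ stands for strong convergence, and
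$B_r(\lm)$ is the open disc of radius $r$ around $\lm\in\C$.

\section{Convergence of resolvents and spectra}\label{sec.conv}

We state the results in Subsection~\ref{sub.results}, construct the space $X$ in
Subsection~\ref{sub.bounded}, and deduce the results in
Subsection~\ref{sub.proofs}.

Throughout, $E_0$ is a Banach space with closed unit ball $\cB$; a norm without
subscript is that of $E_0$ or the corresponding operator norm. We are given
projections $P,P_n\in L(E_0)$, $n\in\N$, with ranges $E$, $E_n$ and with
$P_n\s P$.

\subsection{Main convergence results for unbounded operators}\label{sub.results}

The following notions go back to Weidmann \cite[Section~9.3]{weidmann}, Kato
\cite[Section~VIII.1]{kato}, Bailey et al.\ \cite{bailey} and Stummel
\cite{stummel1}, respectively.

\begin{definition}
Let $T\in C(E)$ and $T_n\in C(E_n)$, $n\in\N$.
\begin{enumerate}[label=\rm{\roman*)}]
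\item We write $T_n\gsr T$ if some $\lm\in\rho(T)$ lies in $\rho(T_n)$ for all
large $n$ and satisfies $(T_n-\lm)^{-1}P_n\s(T-\lm)^{-1}P$.
\item The \emph{region of boundedness} $\Delta_b((T_n)_{n\in\N})$ consists of
the points $\lm$ that lie in $\rho(T_n)$ for all large $n$ and satisfy
$\limsup_{n\to\infty}\|(T_n-\lm)^{-1}\|<\infty$.
\item We call $(T_n)_{n\in\N}$ \emph{spectrally exact} if each point of
$\sigma(T)$ is the limit of points $\lm_n\in\sigma(T_n)$, defined for large $n$,
and no point of $\rho(T)$ is such a limit, even along a subsequence.
\item Operators $A_n\in L(E_n)$, $n\in\N$, form a \emph{discretely compact}
sequence if, whenever $x_n\in E_n$ are bounded and $n$ runs through an infinite
subset of $\N$, a subsequence of $(A_nx_n)$ converges in $E_0$ to an element
of~$E$.
\end{enumerate}
\end{definition}

The main result is \cite[Theorem~2.6]{boegli}.

\begin{theorem}\label{thm.main}
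Let $T\in C(E)$ and $T_n\in C(E_n)$, $n\in\N$, satisfy $T_n\gsr T$. Suppose
that, for some $\lm_0\in\bigcap_{n\in\N}\rho(T_n)$, the operators
$(T_n-\lm_0)^{-1}$ are compact and form a discretely compact sequence. Then $T$
has compact resolvent, and:
\begin{enumerate}[label=\rm{\roman*)}]
\item We have $\Delta_b((T_n)_{n\in\N})=\rho(T)$, and
$(T_n-\lm)^{-1}P_n\s(T-\lm)^{-1}P$ for every $\lm\in\rho(T)$.
\item The sequence $(T_n)_{n\in\N}$ is spectrally exact. Moreover, let $\lm$ be
an eigenvalue of $T$ with algebraic eigenspace $N$ of dimension $m$, and let
$r>0$ satisfy $\overline{B_r(\lm)}\cap\sigma(T)=\{\lm\}$. For large $n$, the
operator $T_n$ has exactly $m$ eigenvalues in $B_r(\lm)$, counted with algebraic
multiplicity, and they converge to~$\lm$. If $N_n$ is the sum of their algebraic
eigenspaces, then the unit sphere of $N_n$ converges to that of $N$ in the
Hausdorff metric of $E_0$.
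\end{enumerate}
\end{theorem}

\begin{rem}
The last claim is the convergence of normalized elements of the algebraic
eigenspaces: every unit vector of $N$ is a limit of unit vectors $x_n\in N_n$,
and every sequence of unit vectors $x_n\in N_n$ has a subsequence converging to
a unit vector of $N$. The further assumptions in \cite{boegli} that
$\lm_0\in\rho(T)$ and that $(T-\lm_0)^{-1}$ is compact are not needed. We do not
assume that $\lm_0$ is the point occurring in the definition of $T_n\gsr T$.
\end{rem}

In Hilbert spaces we also recover \cite[Theorem~2.7]{boegli}.

\begin{theorem}\label{thm.hilbert}
In the situation of Theorem~{\rm\ref{thm.main}}, let $E_0$ be a Hilbert space,
let $P,P_n$ be orthogonal and let $T,T_n$ be densely defined. If also
$(T_n^*-\overline{\lm_0})^{-1}P_n\s(T^*-\overline{\lm_0})^{-1}P$, where
$\lm_0\in\rho(T)$, then
\[
 \big\|(T_n-\lm)^{-1}P_n-(T-\lm)^{-1}P\big\|\longrightarrow0,\quad n\to\infty,
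 \qquad\lm\in\rho(T).
\]
\end{theorem}

\subsection{From strong to norm convergence for bounded operators}
\label{sub.bounded}

A sequence $(K_n)_{n\in\N}$ in $L(E_0)$ is \emph{collectively compact} if the
closure $\cC$ of $\bigcup_{n\in\N}K_n\cB$ is compact (see \cite{ap1}). We use the
index $\infty$ for the limit, and ``$n\le\infty$'' means
$n\in\N\cup\{\infty\}$.

\begin{prop}\label{prop.norm}
Let $(K_n)_{n\in\N}$ be collectively compact and $K_n\s K=:K_\infty$. Then $K$
is compact, and there is a Banach space $X\subset E_0$ with
$\|\cdot\|\le\|\cdot\|_X$ such that all $K_n$ map $E_0$ into $X$ and
\[
 \sup_{n\le\infty}\|K_n\|_{L(E_0,X)}<\infty,\qquad
 \|K_n-K\|_{L(X)}\longrightarrow0,\quad n\to\infty .
\]
\end{prop}

\begin{proof}
We have $K\cB\subset\cC$, so $K$ is compact. Put $D_n:=K_n-K$ and
$M:=\sup_{n\le\infty}\|K_n\|<\infty$. A bounded sequence of operators that
converges strongly does so uniformly on compact sets. Hence $D_n\to0$ uniformly
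on $\cC$, and there are $\delta_n>0$ with $\delta_n\to0$ and
\begin{equation}\label{eq.delta}
 \|D_nK_j\|\le\delta_n^2,\qquad n\in\N,\quad j\le\infty .
\end{equation}
Define
\[
 \|x\|_X:=\|x\|+\sup_{n\in\N}\delta_n^{-1}\|D_nx\|,\qquad
 X:=\{x\in E_0:\,\|x\|_X<\infty\}.
\]
This space is complete: a Cauchy sequence $(x_k)_{k\in\N}$ in $X$ has a limit
$x$ in $E_0$, and $\|x_k-x\|_X\le\sup_{l\ge k}\|x_k-x_l\|_X\to0$. By
\eqref{eq.delta}, $\|K_jx\|_X\le(M+\sup_n\delta_n)\|x\|$ for all $x\in E_0$ and
$j\le\infty$.

Now let $\|x\|_X\le1$ and $n,j\in\N$. Then $\|D_jx\|\le\delta_j$, so
$\|D_nD_jx\|\le2M\delta_j$. On the other hand, $\|D_nD_jx\|\le2\delta_n^2$ by
\eqref{eq.delta}. The geometric mean of these two bounds is
\[
 \|D_nD_jx\|\le2\delta_n\sqrt{M\delta_j}.
\]
Therefore $\|D_jx\|_X\le\delta_j+2\sqrt{M\delta_j}$, which tends to $0$ as
$j\to\infty$.
\end{proof}

\subsection{Proofs of main results}\label{sub.proofs}

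Apart from the uniform boundedness principle and the Neumann series, we use only
the Riesz--Schauder theory for a single operator (see
\cite[Theorems~III.6.17, III.6.29]{kato}): if $A$ has compact resolvent, then
$\sigma(A)$ consists of isolated eigenvalues of finite algebraic multiplicity,
and for a positively oriented circle $\Gamma\subset\rho(A)$ the operator
$-\frac1{2\pi\mathrm i}\int_\Gamma(A-z)^{-1}\,\mathrm dz$ is a projection onto
the sum of the algebraic eigenspaces for the eigenvalues inside~$\Gamma$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm.main}}]
After shifting all operators by a scalar and discarding finitely many $n$, we
may assume that $0\in\rho(T_n)\cap\rho(T)$ for all $n$ and
$K_n:=T_n^{-1}P_n\s T^{-1}P=:K$. Objects with index $\infty$, or with no index,
belong to $T$. For $n\in\N$,
\[
 K_n=(T_n-\lm_0)^{-1}(P_n-\lm_0K_n),
\]
and the second factors are uniformly bounded and map into $E_n$. So every
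sequence $(K_{n_k}x_k)_{k\in\N}$ with $x_k\in\cB$ has a convergent subsequence:
by compactness if some index $n_k$ is repeated infinitely often, and by discrete
compactness otherwise. Thus Proposition~\ref{prop.norm} applies. It shows that
$T$ has compact resolvent and provides a space $X$ which contains
$\dom(T_n)=\ran(K_n)$ for all $n\le\infty$.

For $n\le\infty$ let $F_n(z):=(I-zK_n)|_X\in L(X)$. If $z\in\rho(T_n)$, then the
resolvent identity for $R_n(z):=(T_n-z)^{-1}P_n$ reads
\[
 R_n(z)=K_n(I+zR_n(z))=(I+zR_n(z))K_n .
\]
Hence $R_n(z)\in L(E_0,X)$, and $F_n(z)$ has the inverse $(I+zR_n(z))|_X$. If
$z\in\sigma(T_n)$, then an eigenvector lies in $X$ and is annihilated by
$F_n(z)$. So
\begin{equation}\label{eq.res}
 z\in\rho(T_n)\iff F_n(z)\text{ is invertible},\quad\text{and then}\quad
 R_n(z)=F_n(z)^{-1}K_n .
\end{equation}
Let $\Gamma\subset\rho(T)$ be compact. On $\Gamma$, the continuous function
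$F(\cdot)^{-1}$ is bounded and $F_n\to F$ uniformly in $L(X)$. By the Neumann
series and \eqref{eq.res}, we obtain $\Gamma\subset\rho(T_n)$ for large $n$ and
\begin{equation}\label{eq.unif}
 F_n(z)^{-1}\to F(z)^{-1},\quad R_n(z)|_X\to R(z)|_X
 \quad\text{in $L(X)$, uniformly for $z\in\Gamma$.}
\end{equation}

ii) Taking closed discs for $\Gamma$, we see that eigenvalues of the $T_n$ do
not accumulate in $\rho(T)$. Now let $\lm$, $r$ be as in the claim and take
$\Gamma=\partial B_r(\lm)$. For large $n\le\infty$,
\[
 Q_n:=-\frac1{2\pi\mathrm i}\int_\Gamma R_n(z)|_X\,\mathrm dz\in L(X)
\]
is the restriction to $X$ of a projection of $E_0$ onto $N_n$. Since
$N_n\subset\dom(T_n)\subset X$, it is a projection of $X$ onto $N_n$. By
\eqref{eq.unif}, $\eta_n:=\|Q_n-Q\|_{L(X)}\to0$. As soon as $\eta_n<1$, the
operator $Q_n$ is injective on $N$ and $Q$ is injective on $N_n$. Hence
$\dim N_n=m$ and $Q_n$ maps $N$ bijectively onto $N_n$. The same count holds for
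every smaller radius, so the $m$ eigenvalues converge to $\lm$. This proves
spectral exactness.

Since $\dim N<\infty$, there is $c>0$ with $\|x\|_X\le c\|x\|$ on $N$. The unit
vectors of $N_n$ are exactly the vectors $Q_nx/\|Q_nx\|$ with $x\in N$,
$\|x\|=1$, and
\[
 \bigg\|\frac{Q_nx}{\|Q_nx\|}-x\bigg\|\le2\|Q_nx-x\|\le2c\,\eta_n .
\]
So the unit spheres converge.

i) Let $\lm\in\rho(T)$. For large $n$, \eqref{eq.res} gives
\begin{equation}\label{eq.diff}
 R_n(\lm)-R(\lm)=\big(F_n(\lm)^{-1}-F(\lm)^{-1}\big)K_n+(I+\lm R(\lm))(K_n-K).
\end{equation}
The first term tends to $0$ in $L(E_0,X)$, hence in $L(E_0)$, by \eqref{eq.unif}
and Proposition~\ref{prop.norm}. The second tends to $0$ strongly. Thus
$R_n(\lm)\s R(\lm)$, and $\lm\in\Delta_b((T_n)_{n\in\N})$ by uniform
boundedness. If $\lm\in\sigma(T)$, then ii) yields eigenvalues $\lm_n\to\lm$ of
$T_n$. As $\|(T_n-\lm)^{-1}\|\ge|\lm_n-\lm|^{-1}$ whenever $\lm\in\rho(T_n)$, we
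get $\lm\notin\Delta_b((T_n)_{n\in\N})$.
\end{proof}

The remaining proof combines \eqref{eq.diff} with a standard argument for
collectively compact operators in Hilbert space (cf.\ \cite{ap1}).

\begin{proof}[Proof of Theorem~{\rm\ref{thm.hilbert}}]
By Theorem~\ref{thm.main}~i) we may choose the shift in the previous proof so
that $\lm_0=0$. Then $K_n^*=(T_n^*)^{-1}P_n\s K^*$, so the adjoints of
$D_n=K_n-K$ tend to $0$ uniformly on the compact set $\cC$. Since
$D_n\cB\subset\cC-\cC$, we obtain $\|D_n\|^2=\|D_n^*D_n\|\to0$. Hence both terms
in \eqref{eq.diff} tend to $0$ in norm.
\end{proof}

\section{Application to a sequence without norm resolvent convergence}
\label{sec.example}

The change of norm cannot be omitted. Let $E_0=E=E_n=l^2(\N)$ with standard
basis $(e_k)_{k\in\N}$, let $T={\rm diag}(k:\,k\in\N)$ on its maximal domain,
and set
\[
 T_nx:=Tx-(n+1)x_{n+1}e_1,\qquad x\in\dom(T_n):=\dom(T),\quad n\in\N .
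\]
The inverses are $K={\rm diag}(1/k:\,k\in\N)$ and $K_nx=Kx+x_{n+1}e_1$. We have
$K_n\s K$, and all sets $K_n\cB$ lie in the relatively compact set
$K\cB+\{ae_1:\,|a|\le1\}$. So Theorem~\ref{thm.main} applies with $\lm_0=0$,
although $\|K_n-K\|=1$ for all~$n$. The estimate \eqref{eq.delta} holds with
$\delta_n=(n+1)^{-1/2}$, which gives
\[
 X=\Big\{x\in l^2(\N):\,\sup_{k\in\N}\sqrt k\,|x_k|<\infty\Big\},\qquad
 \|K_n-K\|_{L(X)}\le\frac1{\sqrt{n+1}} .
\]

{\footnotesize
\begin{thebibliography}{99}

\bibitem{all}
M.~Ahues, A.~Largillier and B.~V.~Limaye,
\emph{Spectral Computations for Bounded Operators},
Chapman \& Hall/CRC, Boca Raton, 2001.

\bibitem{anselone}
P.~M.~Anselone,
\emph{Collectively Compact Operator Approximation Theory and Applications to
Integral Equations}, Prentice-Hall, Englewood Cliffs, 1971.

\bibitem{ap1}
P.~M.~Anselone and T.~W.~Palmer,
Collectively compact sets of linear operators,
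\emph{Pacific J. Math.} 25 (1968), 417--422.

\bibitem{ap2}
P.~M.~Anselone and T.~W.~Palmer,
Spectral analysis of collectively compact, strongly convergent operator
sequences, \emph{Pacific J. Math.} 25 (1968), 423--431.

\bibitem{bailey}
P.~B.~Bailey, W.~N.~Everitt, J.~Weidmann and A.~Zettl,
Regular approximations of singular Sturm--Liouville problems,
\emph{Results Math.} 23 (1993), 3--22.

\bibitem{bergh}
J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation Spaces. An Introduction}, Springer, Berlin, 1976.

\bibitem{boegli}
S.~B\"ogli,
Convergence of sequences of linear operators and their spectra,
\emph{Integral Equations Operator Theory} 88 (2017), 559--599.
Theorem numbers refer to arXiv:1604.07732.

\bibitem{bouldin}
R.~Bouldin,
Operator approximations with stable eigenvalues,
\emph{J. Austral. Math. Soc. Ser.~A} 49 (1990), 250--257.

\bibitem{chatelin}
F.~Chatelin,
\emph{Spectral Approximation of Linear Operators}, Academic Press, New York,
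1983.

\bibitem{depree}
J.~D.~DePree and H.~S.~Klein,
Characterization of collectively compact sets of linear operators,
\emph{Pacific J. Math.} 55 (1974), 45--54.

\bibitem{kato}
T.~Kato,
\emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

\bibitem{osborn}
J.~E.~Osborn,
Spectral approximation for compact operators,
\emph{Math. Comp.} 29 (1975), 712--725.

\bibitem{poetzsche}
C.~P\"otzsche,
Uniform convergence of Nystr\"om discretization on H\"older spaces,
\emph{J. Integral Equations Appl.} 34 (2022), 247--255.

\bibitem{stummel1}
F.~Stummel,
Diskrete Konvergenz linearer Operatoren.~I,
\emph{Math. Ann.} 190 (1970), 45--92.

\bibitem{stummel2}
F.~Stummel,
Diskrete Konvergenz linearer Operatoren.~II,
\emph{Math. Z.} 120 (1971), 231--264.

\bibitem{teschl}
G.~Teschl, Y.~Wang, B.~Xie and Z.~Zhou,
On generalized strong and norm resolvent convergence,
arXiv:2601.10476 (2026).

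\bibitem{weidmann}
J.~Weidmann,
\emph{Lineare Operatoren in Hilbertr\"aumen. Teil~I}, Teubner, Stuttgart, 2000.

\end{thebibliography}
}

\end{document}
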